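\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Self-excitatory fronts at the critical density]
{Fronts with a singular self-excitation. Growth at the critical density.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a front which absorbs independent random walks on the half-line and advances by one site for each particle absorbed. One absorption may set off a cascade of others. At the critical density, Dembo and Tsai found the scaling limit when the initial fluctuations over a length $L$ are of order $L^\gamma$, with $\gamma>1/3$. They conjectured that the limit is unchanged when surplus particles are pushed ahead of the front, and that a different behavior sets in for $\gamma\le1/3$. We prove the first conjecture and answer the second by identifying that behavior. Below $1/3$ the growth exponent stays at $3/4$. Started from one particle per site, the front is almost surely equivalent to $\frac{2\sqrt2}{3}(\pi t)^{3/4}$. At $\gamma=1/3$ the limit points solve an explicit differential equation. The cascades resemble those analyzed by Delarue, Inglis, Rubenthaler and Tanr\'e for networks of spiking neurons.
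\end{abstract}

\maketitle

\section{Introduction}

Particles that move the very barrier at which they are absorbed have received much attention in recent years. They are used to model spiking neurons \cite{DIRT}, default contagion \cite{HLS,NS}, supercooled liquids \cite{DNS,Munoz} and growing aggregates \cite{CPZ,ENS,KS,Sly}. One of the simplest such systems is due to Dembo and Tsai \cite{DT}. Particles perform independent simple random walks on the positive integers, to the right of a front $R_t$ started at $0$. The front stands still until a particle tries to jump onto it. It then advances in such a way that
\begin{equation}\label{flux}
R_t=\#\{\text{particles absorbed up to time }t\}.
\end{equation}
The sites it sweeps may hold further particles, so that one absorption can force many more. We call this a \emph{cascade}.

The front is diffusive when the density of particles is less than one, and it explodes when the density is greater than one \cite[Proposition 1.1]{DT}. At density one the fluctuations decide. If the number of particles initially in $[1,L]$ differs from $L$ by an amount of order $L^\gamma$, with $\gamma>1/3$, then $R_t$ is of order $t^{1/(1+\gamma)}$ and has an explicit scaling limit, in general discontinuous. This is the main result of \cite{DT}, recalled in Theorem \ref{thm:DT} below.

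Two conjectures were left open there. The first concerns the \emph{pushed} front, which absorbs one particle at a time and shifts the surplus one step to the right. For independent initial data it should have the same scaling limit \cite[Conjecture 1.6]{DT}. The second is that, for $\gamma\le1/3$, the exponents and the limit should change \cite[Remark 1.9]{DT}. No formula was proposed. This second regime contains the most basic critical configuration, one particle at each site.

The present paper deals with both questions. We prove the first conjecture, for every $\gamma>1/3$ and for a family of rules interpolating between the two fronts (Theorem \ref{thm:large}). For the second, we show that with one particle per site, and under each of these rules,
\begin{equation}\label{law}
R_t\sim\frac{2\sqrt2}{3}\,(\pi t)^{3/4}\qquad\text{almost surely}
\end{equation}
(Theorem \ref{thm:as}). The same curve is the limit for every $\gamma<1/3$, up to a shift in space which vanishes under a mild condition (Theorem \ref{thm:small}). At $\gamma=1/3$ the limit points solve a differential equation that combines the two regimes (Theorem \ref{thm:border}).

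The reason for \eqref{law} is as follows. A front moving at speed $v$ has a depleted layer of mass $1/(2v)$ ahead of it. By \eqref{flux}, this mass must match the local lack of particles, measured by a field $H(t,x)$. The front should therefore spend a time $2H_+$ per site. This is the heuristic of \cite{DT}, where $H$ is determined by the initial data. For $\gamma<1/3$ it is instead created by the motion of the particles. It then has size $t^{1/4}$ and correlation length $t^{1/2}$. Since the front crosses many correlation lengths, $H_+$ is averaged.

Our proof has two ingredients. The first has a counterpart in the work of Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT}. They handle a singular self-excitation with no bound on its rate, by treating the accumulated feedback as a monotone path and confining it between two opposite statements. A cascade goes no further than the available mass allows \cite[Propositions 3.4 and 5.3]{DIRT}. Conversely, too much mass near the threshold is brought to it at once by the noise \cite[Proposition 2.7]{DIRT}. Their approach covers delayed cascades as well as instantaneous ones, and the pushed front is a cascade run with a delay. We use two analogous statements on a mesoscopic scale, at the times when the front touches a straight line. They give matching bounds on its speed.

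The second ingredient tells us how much mass there is near the front. Under every rule, the integrated density solves a linear heat equation with noise and with zero boundary values. This replaces the monotonicity used in \cite{DT}, which relies on the particles following free trajectories until they are absorbed.

As a by-product we obtain the local picture behind \eqref{law}. Cascades persist on the scale $t^{1/2}$, where the front jumps across the negative excursions of a stationary Gaussian process (Theorem \ref{thm:local}). One point is not resolved. At $\gamma=1/3$ the limiting equation can have several solutions, and we prove convergence of the whole family only when it has a single one.

Section \ref{se:2} defines the fronts and recalls what is known. Section \ref{se:3} builds them from free walks and derives the linear equation. The results are stated in Section \ref{se:4} and proved in Section \ref{se:5}.

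\section{The critical front: background}\label{se:2}

At time $0$ there are $\eta(x)$ particles at each site $x\ge1$, with $\eta$ of at most polynomial growth. Each particle jumps at rate $1/2$ to each of its two neighbors. Particles not yet absorbed are called \emph{alive}, and they all lie to the right of the front.

\subsection{The cascade rule}
For $x\ge R_t$, define the \emph{deficiency}
\begin{equation}\label{U}
U_t(x):=x-R_t-\#\{\text{alive particles in }(R_t,x]\}.
\end{equation}
Suppose that at time $t$ a particle, called the \emph{trigger}, tries to jump from $R_{t-}+1$ to $R_{t-}$. The size of the cascade is
\[
k_t:=\inf\{k\ge1:U_{t-}(R_{t-}+k)\ge0\},\qquad\inf\emptyset=\infty.
\]
This is the physical jump rule of \cite[Proposition 3.4]{DIRT}. We have $U_{t-}(R_{t-}+1)\le0$, and $U_{t-}$ increases by at most one from a site to the next. Hence $k_t$ is also the least $k$ such that the first $k$ sites hold exactly $k$ particles.

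\begin{defin}
Let $K\in\{1,2,\dots,\infty\}$. At each such time $t$, the \emph{$K$-front} advances by $k_t\wedge K$ sites. It absorbs that many particles from the swept sites, including the trigger. Any other particle on these sites is pushed to $R_t+1$.
\end{defin}

The case $K=\infty$ is the frictionless front of \cite{DT}, and $K=1$ is the pushed front. The dynamics is well defined until the front becomes infinite, after which we set $R=\infty$. Whatever $K$ is, \eqref{flux} holds, a move of the front leaves $U(x)$ unchanged for $x>R_t$, and
\begin{equation}\label{stop}
x>R_{t-}\ \text{ and }\ U_{t-}(x)\ge0\quad\Longrightarrow\quad R_t\le x.
\end{equation}
We write $T(x):=\inf\{t\ge0:R_t\ge x\}$ for the hitting times and $F(x):=\sum_{y=1}^x(1-\eta(y))$ for the initial deficiency, with $F=0$ on the non-positive integers. Both are interpolated linearly between integers.

\subsection{Standing assumptions and known results}
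The initial data may be random, independently of the walks, and may depend on a parameter $L\to\infty$. The following conditions, in which $\gamma\in[0,1)$, are those of \cite[Definition 1.7]{DT}.

\begin{assumption}[Size of the fluctuations]\label{A1}
There are $C_*,\alpha>0$ such that, for all $L$, all $r>0$ and all distinct integers $x,y\ge0$,
\[
\P\bigl(|F(x)-F(y)|\ge r|x-y|^\gamma\bigr)\le C_*\exp(-r^\alpha).
\]
\end{assumption}

\begin{assumption}[Limiting fluctuations]\label{A2}
The process $L^{-\gamma}F(L\,\cdot)$ converges in law, locally uniformly, to a continuous process $\cF$.
\end{assumption}

Independent and identically distributed $\eta(x)$ with mean one, variance $\sigma^2>0$ and an exponential moment satisfy both assumptions. In that case $\gamma=1/2$ and $\cF=\sigma\mathcal W$, with $\mathcal W$ a Brownian motion \cite[Remark 1.10]{DT}. Periodic configurations of density one satisfy Assumption \ref{A1} with $\gamma=0$.

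\begin{thm}[\cite{DT}]\label{thm:DT}
Let $K=\infty$ and let Assumptions \ref{A1} and \ref{A2} hold with $\gamma>1/3$. Then, in law and locally uniformly,
\begin{equation}\label{DTlimit}
L^{-1-\gamma}\,T(L\,\cdot)\Longrightarrow2\int_0^\cdot\cF(z)_+\,dz .
\end{equation}
\end{thm}

We shall not use this theorem. Brownian relatives of the frictionless front are studied in \cite{BFH1,BFH2}. If the surplus particles are destroyed instead of pushed, one obtains one-dimensional multi-particle diffusion limited aggregation. There \eqref{flux} fails, and the critical scaling limit for Poisson data is a different process \cite{ENS}. We know of no earlier critical scaling limit for the pushed front, or for either front when $\gamma\le1/3$.

\section{Free walks and a linear equation}\label{se:3}

Throughout, $W$ is an auxiliary rate-one simple random walk started at $0$, with law $\bP$ and transition kernel $p_t$. The operator $\bE$ averages over $W$ only. We write $\Delta$ for the discrete Laplacian and $Z$ for a standard Gaussian variable.

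\subsection{The free deficiency field}
Attach to each particle $i$ an independent walk $Y^i$, defined for all times. While the particle is alive, its position is $Y^i$ plus the total amount by which it has been pushed. We also start one fictitious walk from each site $x\le0$, and we put $\eta(x)=1$ there. Define, for $x\in\Z$,
\[
H(t,x):=F(x)+\#\{i:Y^i_0\le x<Y^i_t\}-\#\{i:Y^i_t\le x<Y^i_0\}.
\]
The number of walks in $(x,y]$ at time $t$ is then $y-x-H(t,y)+H(t,x)$.

Given $\eta$, the variable $H(t,x)$ is a sum of independent terms, with mean $p_t*F(x)$. For $x\le y$, the covariance of $H(t,x)$ and $H(t,y)$ is $\sum_j\eta(j)\bP(j+W_t\le x)\bP(j+W_t>y)$. Writing $\eta(j)=1-F(j)+F(j-1)$ and summing by parts, we get
\begin{multline}\label{cov}
\operatorname{Cov}\bigl(H(t,x),H(t,y)\bigr)\\
=\bE\bigl[(W_{2t}-|x-y|)_+\bigr]+O\bigl(p_t*|F|(x)+p_t*|F|(y)\bigr).
\end{multline}
Note that $\bE[(W_{2t})_+]=\sqrt{t/\pi}+O(1)$. These are the classical $t^{1/4}$ fluctuations of the current of independent walks \cite{Harris,Sepp}.

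Call a walk \emph{touched} at time $t$ if $Y^i_s\le R_s$ for some $s\le t$. The untouched walks are exactly the alive particles that have never been pushed. Let $G_t$ be the number of touched walks with $Y^i_t>R_t$, and let $J_t$ be the number of touched walks whose particle is alive. By \eqref{flux}, the number of touched walks that are not fictitious is $R_t+J_t$. Counting therefore gives
\begin{equation}\label{count}
H(t,R_t)=G_t-J_t,\qquad|U_t(x)-H(t,x)|\le G_t+J_t\quad(x\ge R_t).
\end{equation}

\subsection{The linear equation}
Let $\cM^H(x)$ be the compensated current of walks from $x$ to $x+1$. Let $\cM^U(x)$ be the compensated current due to the jumps of alive particles. Then
\begin{equation}\label{she}
\begin{aligned}
dH(t,x)&=\tfrac12\Delta H(t,x)\,dt+d\cM^H_t(x),&&x\in\Z,\\
dU_t(x)&=\tfrac12\Delta U_t(x)\,dt+d\cM^U_t(x),&&x>R_t,
\end{aligned}
\end{equation}
with $U_t(R_t)=0$ and $U_0=H(0,\cdot)$. The second line holds for every $K$, because moves of the front do not affect $U(x)$ for $x>R_t$.

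We remove the noise by subtracting a stochastic convolution, a standard device for stochastic partial differential equations. Let $\zeta$ be a bounded stopping time, before which $R$ and $G+J$ are bounded. Set
\begin{align*}
N_t(y)&:=\int_0^{t\wedge\zeta}\mathbf 1_{\{y>R_{s-}\}}\,d(\cM^U_s-\cM^H_s)(y),\\
\Xi(t,x)&:=\sum_y\int_0^tp_{t-s}(x-y)\,dN_s(y),\qquad\widetilde H:=H+\Xi.
\end{align*}
An untouched walk contributes equally to the two currents. So $N$ jumps only when a walk counted in $G$ or $J$ does, and it then changes by $\pm1$ at no more than two sites.

Given $t$ and $x\ge R_t$, we run $W$ backwards in time from $(t,x)$, as in \cite{Sly}, and put
\[
\varrho:=\inf\{v\in[0,t]:x+W_v\le R_{t-v}\},\qquad u_t(x):=\bP(\varrho=\infty).
\]

\begin{lem}\label{lem:FK}
For $t<\zeta$ and $x\ge R_t$,
\[
U_t(x)=\widetilde H(t,x)-\bE\bigl[\widetilde H(t-\varrho,R_{t-\varrho});\ \varrho<\infty\bigr].
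\]
\end{lem}

\begin{proof}
Fix the realization of the particles and let $V=\widetilde H-U$. By \eqref{she}, $V$ solves $\partial_sV=\frac12\Delta V$ on $\{(s,y):s<\zeta,\ y>R_s\}$ and has no jumps there. It vanishes at $s=0$, equals $\widetilde H$ at $(s,R_s)$, and is bounded by \eqref{count}. Hence $V(t-v,x+W_v)$, stopped at $\varrho\wedge t$, is a bounded $\bP$-martingale. The path $v\mapsto R_{t-v}$ is non-increasing, and almost surely it has no jump in common with $W$. Therefore $x+W_\varrho=R_{t-\varrho}$ on $\{\varrho<\infty\}$, and optional stopping gives the formula.
\end{proof}

\section{Results}\label{se:results}\label{se:4}

All the results hold for every $K\in\{1,2,\dots,\infty\}$. We shall need
\[
\psi(f,t):=2\,\E\bigl[(f+(t/\pi)^{1/4}Z)_+\bigr],\qquad\kappa:=\sqrt2\,\pi^{-3/4}.
\]
Observe that $\psi(0,t)=\kappa t^{1/4}$, that $\psi(f,t)\ge2f_+$, and that
\[
|\psi(f,t)-\psi(g,s)|\le2|f-g|+|t-s|^{1/4}.
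\]

\subsection{Hitting times and the M1 topology}
Most statements are given for $T$. Convergence on a compact interval includes the assertion that $T$ is finite there with probability tending to one.

Suppose that non-decreasing functions converge locally uniformly to a continuous unbounded function $\tau$. Then their inverses converge to $\tau^{-1}(t)=\inf\{x:\tau(x)>t\}$ at each continuity point of the latter. For monotone paths, convergence on a dense set containing the endpoints is the same as convergence in the Skorohod M1 topology \cite[Corollary 12.5.1]{Whitt}. As in \cite{DIRT,DT}, this is the appropriate topology for the front, since a jump of the limit may be the trace of many small jumps.

\subsection{Large initial fluctuations}

\begin{thm}\label{thm:large}
Under Assumptions \ref{A1} and \ref{A2} with $\gamma>1/3$, the convergence \eqref{DTlimit} holds for the $K$-front.
\end{thm}

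With $K=1$, the next statement is \cite[Conjecture 1.6]{DT}.

\begin{cor}\label{cor:iid}
Let the $\eta(x)$ be independent and identically distributed, with mean one, variance $\sigma^2>0$ and an exponential moment. For every $t_0>0$, as $\lambda\to\infty$, the process $(\lambda^{-2/3}R_{\lambda t})_{t\le t_0}$ converges in law, for the M1 topology, to the inverse of $x\mapsto2\sigma\int_0^x\mathcal W(z)_+\,dz$.
\end{cor}

\subsection{Small initial fluctuations}

\begin{thm}\label{thm:as}
There is an absolute constant $c>0$ with the following property. If $\eta$ is a fixed configuration with $F$ bounded, for instance $\eta\equiv1$, then almost surely the front is finite at all times and
\[
R_t=\frac{2\sqrt2}{3}(\pi t)^{3/4}+O(t^{3/4-c})\qquad\text{as }t\to\infty.
\]
\end{thm}

\begin{thm}\label{thm:small}
Let Assumption \ref{A1} hold with $\gamma<1/3$. There are random variables $\xi_L\in[0,\infty]$ such that, for every $B>0$,
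\begin{equation}\label{shift}
\sup_{x\le B}\Bigl|L^{-1}T(Lx)^{3/4}-\tfrac34\kappa\,(x-\xi_L)_+\Bigr|\longrightarrow0\quad\text{in probability}.
\end{equation}
Moreover, $\xi_L\to0$ in probability in each of the following cases:
\begin{enumerate}
\item $\gamma=0$;
\item $\gamma>0$, Assumption \ref{A2} holds, and almost surely $\cF$ takes positive values in every neighborhood of $0$.
\end{enumerate}
In these cases $L^{-1}R_{L^{4/3}t}\to\frac{2\sqrt2}{3}(\pi t)^{3/4}$ locally uniformly, in probability.
\end{thm}

\begin{rem}
The shift cannot be dropped in general. Take $K=\infty$ and $F(x)=-\lfloor x^{1/4}\rfloor$, and let $x_0$ be large. With positive probability, the first attempt to jump onto the front occurs before time $1$, no particle of $[1,x_0]$ has moved earlier, and for each $x>x_0$ fewer than $|F(x)|$ particles have passed from the left of $x$ to its right. The deficiency is then negative everywhere and the first cascade is infinite.
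\end{rem}

The smooth curve of Theorem \ref{thm:as} hides cascades on a shorter scale. Let $\Gamma$ be the continuous centered stationary Gaussian process with covariance $\E[\Gamma(0)\Gamma(z)]=\E[(\sqrt2Z-|z|)_+]$.

\begin{thm}\label{thm:local}
In the setting of Theorem \ref{thm:as}, let $t=(\frac34\kappa x)^{4/3}$. As $x\to\infty$, in law and locally uniformly in $z\ge0$,
\[
t^{-3/4}\bigl(T(x+z\sqrt t)-T(x)\bigr)\Longrightarrow2\int_0^z\Gamma(y)_+\,dy .
\]
\end{thm}

\subsection{The borderline case}

\begin{thm}\label{thm:border}
Let Assumptions \ref{A1} and \ref{A2} hold with $\gamma=1/3$. Every sequence $L\to\infty$ has a subsequence along which $(L^{-1/3}F(L\,\cdot),L^{-4/3}T(L\,\cdot))$ converges in law, locally uniformly. Any limit $(\cF,\tau)$ satisfies
\begin{equation}\label{ode}
\tau(x)=\int_0^x\psi\bigl(\cF(z),\tau(z)\bigr)\,dz,\qquad x\ge0.
\end{equation}
If \eqref{ode} has almost surely a unique solution, the whole family converges. This is the case when $\cF\ge0$ and $\cF$ does not vanish identically near $0$.
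\end{thm}

Since $\psi(f,t)>2f_+$ for $t>0$, the expression \eqref{DTlimit} is no longer the limit as soon as $\cF$ takes a positive value.

\section{Proofs}\label{se:proofs}\label{se:5}

\subsection{Preliminary estimates}\label{sub:prelim}
In Subsections \ref{sub:prelim}--\ref{sub:average} we fix $\theta\in(0,1/100]$, let $n$ be a large real number, and set
\[
t_*=n^{4-\theta},\qquad x_*=\lceil n^{1/\theta}\rceil,\qquad v_*=n^{2+\theta}.
\]
The initial configuration is deterministic and satisfies, on all of $\Z$,
\begin{equation}\label{hyp}
|F|\le n,\qquad|F(x)-F(y)|\le n^{1-5\theta}\quad\text{if }|x-y|\le n^{1+5\theta}.
\end{equation}
The constants $c,C>0$ may change from line to line and depend only on $\theta$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-\exp(-n^c)$ for large $n$. Polynomially many such events hold simultaneously w.o.p.

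We use Bernstein's inequality in the following form (see \cite{vdG}). If a martingale $\cM$ starts at $0$, has jumps bounded by $b$ and has predictable bracket bounded by $V$, then
\[
\P(|\cM_t|\ge r)\le2\exp\Bigl(-\frac{r^2}{2V+2br}\Bigr).
\]

We start with straight boundaries. For $w\ge1$ and $z\ge0$, let
\[
q_w(z):=\bP\bigl(z+W_v+v/(2w)>0\text{ for all }v\ge0\bigr).
\]
Let $\lambda_w=w^{-1}+O(w^{-3})$ be the positive root of $\cosh\lambda-1=\lambda/(2w)$. Then $\exp(-\lambda_w(z+W_v+v/(2w)))$ is a martingale. Since the overshoot is less than one, optional stopping gives
\begin{equation}\label{line}
e^{-\lambda_w(z+1)}\le1-q_w(z)\le e^{-\lambda_wz}.
\end{equation}
Applying this with $2w$ and $z+v_*/(4w)$ in place of $w$ and $z$, we obtain, for $w\le Cn$ and $z\ge-Cw$,
\begin{equation}\label{late}
\bP\bigl(z+W_v+v/(2w)\le0\text{ for some }v\ge v_*\bigr)\le\exp(-cn^\theta).
\end{equation}

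Next we consider the free walks. Put $\bar H(t,x)=H(t,x)-p_t*F(x)$.

\begin{lem}\label{lem:free}
W.o.p., for all $s,t\in[0,t_*]$ and $x,y\in[0,2x_*]$,
\begin{equation}\label{modulus}
|\bar H(t,x)-\bar H(s,y)|\le n^{\theta/8}\bigl(|t-s|^{1/4}+|x-y|^{1/2}\bigr)+Cn^{1-5\theta}.
\end{equation}
On this event $|H(t,x)|\le2n$, and
\begin{equation}\label{flat}
|H(t,x)-H(s,y)|\le Cn^{1-5\theta}\quad\text{if }|x-y|\le n^{1+4\theta},\ |t-s|\le n^{2+4\theta}.
\end{equation}
Also w.o.p., every walk that visits $[0,2x_*]$ before time $t_*$ satisfies
\begin{equation}\label{tame}
|Y^i_t-Y^i_s|\le n^\theta(1+|t-s|^{1/2}),\qquad s,t\in[0,t_*].
\end{equation}
\end{lem}

\begin{proof}
Let $s\le t$ be integers. Up to a constant, $H(t,x)-H(s,y)$ is a sum of the independent variables $\mathbf 1_{\{Y^i_s\le y\}}-\mathbf 1_{\{Y^i_t\le x\}}$. Given the increment $Y^i_t-Y^i_s$, such a variable is non-zero only if $Y^i_s$ lies in an interval of length $|x-y-(Y^i_t-Y^i_s)|$. The mean number of walks in an interval exceeds its length by at most $2n$. So the total variance is at most $|x-y|+|t-s|^{1/2}+2n$, and Bernstein's inequality gives \eqref{modulus} at integer times.

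By \eqref{hyp}, the mean number of walks at any site is at most $1+n^{1-5\theta}$. Hence w.o.p. at most $Cn^{1-5\theta}$ distinct walks cross a given bond during a given unit of time. Chaining \eqref{hyp}, we also have
\[
|p_t*F(x)-p_s*F(y)|\le Cn^{1-5\theta}\Bigl(1+\frac{|x-y|+|t-s|^{1/2}}{n^{1+5\theta}}\Bigr).
\]
These two facts extend \eqref{modulus} to real times, and the second one then gives \eqref{flat}. The bound on $|H|$ is \eqref{modulus} with $s=0$ and $y=x$.

Finally, w.o.p. no walk started outside $[-3x_*,3x_*]$ visits $[0,2x_*]$ before $t_*$. For the remaining walks, \eqref{tame} follows from the exponential maximal inequality and a union bound.
\end{proof}

The next lemma says that mass close to the front forces it to move. It plays the role of \cite[Proposition 2.7]{DIRT}.

\begin{lem}\label{lem:absorb}
There is $c_0>0$ such that the following holds w.o.p., for all integers $t\le t_*$ and $h\in[n^{1/2},20n]$. If $R_t<\infty$ and the number $\nu$ of alive particles in $(R_t,R_t+h]$ is at least $n^{1/2}$, then
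\[
R_{t+h^2}-R_t\ge c_0(\nu\wedge h).
\]
\end{lem}

\begin{proof}
Condition on the past up to time $t$ and select $\nu\wedge h$ of these particles. Independently, and with probability bounded from below, the walk of each one goes down by $2h$ within time $h^2$. So w.o.p. at least $c_0(\nu\wedge h)$ of them do, for some $c_0\in(0,1)$. If the front advances by $h$ or more, there is nothing to prove. Otherwise each particle is pushed by less than $h$ in total, and all those whose walk went down by $2h$ are absorbed. We conclude by \eqref{flux}.
\end{proof}

\subsection{The profile ahead of the front}
Put $\zeta_*=t_*\wedge T(x_*+1)$.

\begin{prop}\label{prop:profile}
W.o.p., for all $s\le t<\zeta_*$ and $R_t\le x\le2x_*$,
\begin{gather}
R_t-R_s\ge c(t-s)/n-Cn,\label{speed}\\
\bP(v_*<\varrho<\infty)\le\exp(-cn^\theta),\label{memory}\\
|U_t(x)-H(t,x)\,u_t(x)|\le Cn^{1-5\theta}.\label{profile}
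\end{gather}
Moreover, there is a constant $C_1$ such that $u_t(x)\ge1/2$ if $x\ge R_t+C_1n$.
\end{prop}

\begin{proof}
Let $\zeta$ be the minimum of $\zeta_*$ and the first time at which $G+J>n^{3/2}$. Define $N$ and $\Xi$ with this stopping time, and work on the events of Lemmas \ref{lem:free} and \ref{lem:absorb}.

\smallskip
\noindent\textit{Step 1: the stochastic convolution is small.}
For fixed $(t,x)$, the variable $\Xi(t,x)$ is the terminal value of a martingale with jumps bounded by $2$. Its bracket is at most
\[
4n^{3/2}\int_0^t\|p_{t-s}\|_\infty^2\,ds\le Cn^{3/2}\log n .
\]
By Bernstein's inequality, w.o.p. $|\Xi(t,x)|\le n^{4/5}/2$ for all $x\in[0,2x_*]$ and all $t\le t_*$ in the grid $n^{-10}\Z$.

The jump rate of $N$ is at most $n^{3/2}$. So w.o.p. $N$ has at most $n^6$ jumps in all, which gives $\|\Xi\|_\infty\le Cn^6$, and at most $n^{1/2}$ jumps in each interval of the grid. Since $d\Xi=\frac12\Delta\Xi\,dt+dN$, the variation of $\Xi(\cdot,x)$ over such an interval is at most $Cn^{1/2}$. Thus, w.o.p.,
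\begin{equation}\label{Xi}
|\Xi|\le n^{4/5}\quad\text{on }[0,t_*]\times[0,2x_*].
\end{equation}

\smallskip
\noindent\textit{Step 2: a minimal speed.}
By Lemma \ref{lem:FK}, $|U_t(x)|\le5n$ for $t<\zeta$ and $R_t\le x\le2x_*$. By \eqref{U}, at least $5n$ alive particles then lie within distance $\lceil10n\rceil$ of the front. Applying Lemma \ref{lem:absorb} on successive time intervals of length $\lceil10n\rceil^2$, we obtain \eqref{speed} for $s\le t\le\zeta$.

\smallskip
\noindent\textit{Step 3: $\zeta=\zeta_*$.}
Suppose that $t:=\zeta<\zeta_*$, so that $G_t+J_t>n^{3/2}$. A walk counted in $G_t$ satisfies $Y^i_s\le R_s$ for some $s\le t$, and $Y^i_t>R_t$. By \eqref{speed} and \eqref{tame},
\[
c(t-s)/n-Cn\le Y^i_t-Y^i_s\le n^\theta(1+|t-s|^{1/2}).
\]
Hence $|t-s|^{1/2}\le Cn^{1+\theta}$, and $Y^i_t\le R_t+Cn^{1+2\theta}$. Since $|H|\le2n$, it follows that $G_t\le Cn^{1+2\theta}$. By \eqref{count}, $J_t\le G_t+2n$. This is a contradiction.

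\smallskip
\noindent\textit{Step 4: localization.}
The bound \eqref{memory} follows from \eqref{speed} and \eqref{late}. The last assertion follows from \eqref{speed} and \eqref{line}. Outside an event of $\bP$-probability $\exp(-cn^\theta)$, we have $|W_v|\le n^{1+\theta}$ for all $v\le v_*$. Together with \eqref{memory}, this shows that the point $(t-\varrho,R_{t-\varrho})$ in Lemma \ref{lem:FK} is within $v_*$ in time and $n^{1+\theta}$ in space of $(t,x)$, up to a negligible event. Now \eqref{profile} follows from \eqref{flat} and \eqref{Xi}.
\end{proof}

In terms of hitting times, \eqref{speed} gives
\begin{equation}\label{crude}
T(a')\wedge t_*\le T(a)+Cn(a'-a+n),\qquad0\le a\le a'\le x_* .
\end{equation}

\subsection{The time needed to cross a block}
We come to the central estimate. Let $m=\lfloor n^{1+3\theta}\rfloor$.

\begin{prop}\label{prop:block}
W.o.p., for every integer $a\in[0,x_*-2m]$ with $T(a)\le t_*/2$,
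\[
\bigl|T(a+m)-T(a)-2m\,H(T(a),a)_+\bigr|\le Cm\,n^{1-\theta}.
\]
\end{prop}

\begin{proof}
We argue deterministically on the events already introduced. Write $D=H(T(a),a)$ and $h=\lfloor n^{1-3\theta}\rfloor$. By \eqref{crude}, $T(a+2m)\le T(a)+Cnm$. By \eqref{flat}, $H=D+O(n^{1-5\theta})$ within $Cnm$ in time and $3m$ in space of $(T(a),a)$. So, at all the points used below, \eqref{profile} reads
\begin{equation}\label{profileD}
U_t(x)=D\,u_t(x)+O(hn^{-2\theta}).
\end{equation}
By \eqref{line}, for $n^{1-\theta}\le w\le3n$ and $h\le z\le2h$,
\begin{equation}\label{qw}
q_w(z)=\frac zw\bigl(1+O(n^{-2\theta})\bigr).
\end{equation}

\smallskip
\noindent\textit{Step 1: the front is not too slow.}
Let $w=D_++n^{1-\theta}$ and $g(t)=R_t-t/(2w)$. Consider the times $t_j=\lceil T(a)\rceil+jh^2$ and the running minimum $\mu_j=\min_{i\le j}g(t_i)$. Between $t_j$ and $t_{j+1}$, the function $g$ decreases by at most $\delta:=h^2/(2w)\le hn^{-2\theta}/2$. Let $j_0=\lceil v_*/h^2\rceil$. We claim that
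\begin{equation}\label{claim}
\mu_{j+1}=\mu_j\quad\text{whenever }j\ge j_0\text{ and }t_j<T(a+m).
\end{equation}

This is clear if $g(t_j)\ge\mu_j+\delta$. Otherwise, with $t=t_j$, we have $g(t-v)\ge\mu_j-\delta\ge g(t)-2\delta$ for $v\le v_*$. That is,
\[
R_{t-v}\ge R_t-v/(2w)-2\delta,\qquad0\le v\le v_* .
\]
A backward walk that avoids the front must avoid this line up to time $v_*$. By \eqref{late} and \eqref{qw},
\[
u_t(R_t+h)\le q_w(h+2\delta)+\exp(-cn^\theta)\le\frac hw(1+Cn^{-2\theta}).
\]
Since $D_+/w\le1-n^{-\theta}/3$, we deduce from \eqref{profileD} that $U_t(R_t+h)\le h(1-n^{-\theta}/4)$. By \eqref{U}, at least $hn^{-\theta}/4$ alive particles lie in $(R_t,R_t+h]$. Lemma \ref{lem:absorb} gives
\[
R_{t_{j+1}}-R_{t_j}\ge c_0hn^{-\theta}/4\ge\delta.
\]
Thus $g(t_{j+1})\ge g(t_j)$, which proves \eqref{claim}.

It follows that $g(t_j)\ge g(t_0)-j_0\delta$ whenever $t_j<T(a+m)$. For such $j$ we get $m>R_{t_j}-a\ge(j-j_0)h^2/(2w)$. Therefore
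\[
T(a+m)-T(a)\le2wm+v_*+2h^2+1\le2mD_++3mn^{1-\theta}.
\]

\smallskip
\noindent\textit{Step 2: the front is not too fast.}
We may assume that $D>2n^{1-\theta}$, as the lower bound is otherwise trivial. Let now $w=D-n^{1-\theta}$, and consider the line
\[
\ell(t)=a+\frac{t-T(a)+v_*}{2w}.
\]
We have $R_t<a\le\ell(t)$ for non-negative $t\in[T(a)-v_*,T(a))$. We claim that $R_t\le\ell(t)$ for all $t\ge T(a)$ such that $\ell(t)\le a+m-1$.

If not, let $t$ be the first time at which this fails. It is a jump time, and $R_{t-}\le a+m-1$. We first check that the cascade does not leave the region where $H$ is controlled. At $x=a+m+\lceil C_1n\rceil$ we have $u\ge1/2$ just before time $t$, so $U_{t-}(x)>0$ by \eqref{profileD}. By \eqref{stop}, $R_t\le x\le a+2m$. In particular $t<\zeta_*$, and \eqref{profileD} applies at $(t,R_t+h)$.

By the choice of $t$, we have $R_{t-v}\le R_t-v/(2w)$ for $v\le v_*\wedge t$. Hence, by \eqref{memory} and \eqref{qw},
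\[
u_t(R_t+h)\ge q_w(h)-\exp(-cn^\theta)\ge\frac hw(1-Cn^{-2\theta}).
\]
Since $D/w\ge1+n^{-\theta}/2$, we deduce from \eqref{profileD} that $U_t(R_t+h)>h$. This is impossible by \eqref{U}, and the claim follows. It yields
\[
T(a+m)-T(a)\ge2w(m-1)-v_*\ge2mD-3mn^{1-\theta}.\qedhere
\]
\end{proof}

\subsection{Averaging}\label{sub:average}
Let $M=m\lceil n^{3/2}\rceil$, so that $n^{5/2+2\theta}\le M\le n^{2.54}$.

\begin{prop}\label{prop:average}
Assume, in addition to \eqref{hyp}, that
\begin{equation}\label{hyp2}
\|p_t*F-F\|_\infty\le n^{1-\theta},\qquad t\le t_* .
\end{equation}
Then w.o.p., for every integer $a\in[0,x_*/2]$ with $T(a)\le t_*/4$,
\[
\Bigl|T(a+M)-T(a)-\sum_{a\le x<a+M}\psi\bigl(F(x),T(a)\bigr)\Bigr|\le CMn^{1-\theta}.
\]
\end{prop}

\begin{proof}
For integers $t\le t_*$ and $a\le x_*/2$, put $\Sigma(t,a)=\sum_{a\le x<a+M}H(t,x)_+$. By \eqref{crude}, the front crosses $[a,a+M]$ in time at most $CnM$. By \eqref{modulus} and \eqref{hyp2}, $H(\cdot,x)$ varies by at most $Cn^{1-\theta}$ during that time. Summing Proposition \ref{prop:block} over the blocks of length $m$ and using \eqref{flat}, we obtain
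\begin{equation}\label{sumblocks}
T(a+M)-T(a)=2\,\Sigma(\lfloor T(a)\rfloor,a)+O(Mn^{1-\theta}).
\end{equation}

Now fix $(t,a)$ and truncate each displacement $Y^i_t-Y^i_0$ to $[-n^2,n^2]$. As $t\le n^{4-\theta}$, this leaves $\Sigma(t,a)$ unchanged w.o.p., and it changes the mean by $o(1)$. After truncation, $\Sigma(t,a)$ is a function of at most $CM$ independent displacements, each of which can change it by at most $2n^2$. By the bounded differences inequality \cite{McD}, it deviates from its mean by more than $Mn^{1-\theta}$ with probability at most $2\exp(-cMn^{-2-2\theta})$. Thus, w.o.p. and for all $(t,a)$,
\[
\Sigma(t,a)=\E[\Sigma(t,a)]+O(Mn^{1-\theta}).
\]

It remains to compute the mean. Let $S$ be a sum of independent centered variables bounded by $1$, with variance $\sigma^2$, and let $\phi$ be $1$-Lipschitz. Then $|\E\phi(S)-\E\phi(\sigma Z)|$ is bounded by an absolute constant. This is the $L^1$ form of the Berry--Esseen theorem \cite[Chapter 4]{CGS}. By \eqref{cov}, the variance of $H(t,x)$ is $\sqrt{t/\pi}+O(n)$, so its standard deviation is $(t/\pi)^{1/4}+O(\sqrt n)$. Its mean is $F(x)+O(n^{1-\theta})$, by \eqref{hyp2}. Hence
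\[
2\,\E[H(t,x)_+]=\psi(F(x),t)+O(n^{1-\theta}).
\]
Inserting the last two displays in \eqref{sumblocks} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:large} and \ref{thm:border}}\label{sub:reduce}
We begin with a reduction that is valid for every $\gamma$. Fix $B\ge1$ and a small $\beta>0$. By Assumption \ref{A1} and a union bound, with probability tending to one,
\begin{equation}\label{holder}
|F(x)-F(y)|\le L^\beta|x-y|^\gamma
\end{equation}
for all distinct integers $x,y\le3BL$, and $|F(x)|\le x$ for all $x\ge L$. We condition on such an $\eta$ and replace it by $1$ beyond $2BL$.

For any fixed $\varepsilon>0$, with probability tending to one, no particle started beyond $2BL$ enters $[0,BL]$ before time $L^{2-\varepsilon}$, in either system. So the replacement does not affect $T(x)\wedge L^{2-\varepsilon}$ for $x\le BL$. All the hitting times found below are less than $L^{2-\varepsilon}$, for some $\varepsilon>0$. We may therefore assume that \eqref{holder} holds on all of $\Z$ and that $|F|\le L^{\gamma+2\beta}$. In particular,
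\begin{equation}\label{smooth}
\|p_t*F-F\|_\infty\le L^\beta t^{\gamma/2}.
\end{equation}

When $\gamma>0$, we take $\theta$ small in terms of $\gamma$ and define $n$ by
\begin{equation}\label{choice}
n^{1-\theta/2}=L^\gamma,\qquad\text{so that}\qquad n^{1-\theta}=o(L^\gamma),\quad t_*=L^{4\gamma}n^\theta,\quad x_*\ge L^2 .
\end{equation}
If $\beta$ is small in terms of $\theta$ and $\gamma$, then \eqref{hyp} holds. If moreover $\gamma\le1/3$, then \eqref{hyp2} holds by \eqref{smooth}.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Since $1+\gamma<4\gamma$, we have $nL=o(t_*)$ for small $\theta$. So \eqref{crude} gives $T(BL)\le CBnL$. For $t\le CBnL$ and $x\le BL$, \eqref{modulus} and \eqref{smooth} give
\[
|H(t,x)-F(x)|\le n^{\theta/8}t^{1/4}+Cn^{1-5\theta}+L^\beta t^{\gamma/2}=o(L^\gamma).
\]
Here we used $(1+\gamma)/4<\gamma$ and $(1+\gamma)/2<1$. We also have $nm=o(L^{1+\gamma})$. Summing Proposition \ref{prop:block} over the blocks, and using \eqref{hyp} within each of them, we obtain
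\[
T(x)=2\sum_{y<x}F(y)_++o(L^{1+\gamma}),
\]
uniformly in $x\le BL$. Assumption \ref{A2} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Apply Theorem \ref{thm:large} with $L=\lambda^{2/3}$. The limit $2\sigma\int_0^\cdot\mathcal W_+$ is almost surely unbounded and positive on $(0,\infty)$, so its inverse is continuous and zero at $0$. The fixed times of discontinuity of the inverse form a countable set, which is invariant under scaling and hence empty. The result follows from the Skorohod representation theorem and the facts recalled at the beginning of Section \ref{se:4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:border}]
Let $f_L=L^{-1/3}F(L\,\cdot)$ and $\tau_L=L^{-4/3}T(L\,\cdot)$. We have $\psi(L^{1/3}f,L^{4/3}t)=L^{1/3}\psi(f,t)$ and $nM=o(L^{4/3})$. By \eqref{crude}, the increment of $\tau_L$ over a block of $M$ sites is $o(1)$. Summing Proposition \ref{prop:average} therefore gives
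\begin{equation}\label{approxode}
\tau_L(x)=\int_0^x\psi\bigl(f_L(z),\tau_L(z)\bigr)\,dz+o(1),
\end{equation}
uniformly over the $x\le B$ such that $\tau_L(x)\le n^\theta/4$.

Since $\psi(f,t)\le2|f|+1+t$, Gronwall's lemma bounds $\tau_L(x)$ in terms of $B$ and $\sup_{[0,B]}|f_L|$. The latter is tight. So, with probability tending to one, the restriction on $x$ is never active. Tightness of $(f_L,\tau_L)$ now follows from \eqref{approxode}, and every limit point satisfies \eqref{ode}.

Assume finally that $\cF\ge0$ and that $\cF$ does not vanish identically near $0$. Since $\psi(f,t)\ge2f_+$, any solution of \eqref{ode} is positive on $(0,\infty)$. There it satisfies
\[
(\tau^{3/4})'=\tfrac34\,\psi\bigl(\cF\,\tau^{-1/4},1\bigr).
\]
The right-hand side is non-increasing in $\tau$. For two solutions, $|\tau_1^{3/4}-\tau_2^{3/4}|$ is thus non-increasing. As it vanishes at $0$, the solutions coincide.
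\end{proof}

\subsection{Proof of Theorems \ref{thm:as} and \ref{thm:small}}
Two lemmas are needed. The first shows that the front follows the $t^{3/4}$ curve as soon as $t^{1/4}$ dominates the initial deficiency. The second will ensure that this happens early.

\begin{lem}\label{lem:takeover}
Let $0<b<b'<1/3$ and $B\ge1$, and put $a_L=\inf\{a\in\Z_{\ge0}:T(a)\ge L^{4b'}\}$. There is $c>0$ such that, if $L$ is large and $\|F\|_\infty\le L^b$, then with probability at least $1-\exp(-L^c)$,
\[
\max_{x\le BL}\bigl|T(x)^{3/4}-\tfrac34\kappa\,(x-a_L)_+\bigr|\le L^{1-c}.
\]
\end{lem}

\begin{proof}
Choose $\theta\le\min(1/100,b'/2)$ such that $b<b'(1-5\theta)$. For every $n\ge L^{b'}$ we then have $2\|F\|_\infty\le n^{1-5\theta}$ and $x_*\ge L^2$. In particular \eqref{hyp} and \eqref{hyp2} hold. We use the preceding estimates simultaneously for $n=L^{0.34}$ and for the $O(\log L)$ values of $n$ such that $t_*$ is a power of two in $[L^{4b'},L^2]$.

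With $n=L^{0.34}$, \eqref{crude} gives $T(BL)\le CL^{1.34}$, and $T(a+1)-T(a)\le CL^{0.68}$ for $a\le BL$. So $T(x)\le L^{4b'}+CL^{0.68}$ for $x\le a_L\wedge BL$. This proves the estimate in that range.

If $a_L\le a\le BL$, select $n$ such that $t_*/8<T(a)\le t_*/4$. The corresponding $M$ is at most $L^{0.9}$, and $T(a)^{1/4}$ is of order $n^{1-\theta/4}$. Proposition \ref{prop:average} gives
\[
T(a+M)-T(a)=\kappa M\,T(a)^{1/4}\bigl(1+O(n^{-3\theta/4})\bigr).
\]
This increment is at most $n^{-1/4}T(a)$, and therefore
\[
T(a+M)^{3/4}-T(a)^{3/4}=\tfrac34\kappa M\bigl(1+O(L^{-3\theta b'/4})\bigr).
\]
We iterate this from $a_L$, and use the monotonicity of $T$ at the intermediate sites.
\end{proof}

Given $C_0\ge1$, call a site $x$ \emph{regular} if $|F(x+y)|\le C_0+|y|^{1/10}$ for all $y\in\Z$.

\begin{lem}\label{lem:blocking}
Fix $C_0\ge1$ and $s\in(0,1]$. There is $c>0$ such that the following holds for large $L$. If at least half of the sites of $[1,L^{1/2}]$ are regular, then
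\[
\P\bigl(R_s=0,\ R_{L^{1/10}}>L^{1/2}\bigr)\le\exp(-L^c).
\]
\end{lem}

\begin{proof}
Here the constants may depend on $C_0$ and $s$. Say that $x$ \emph{blocks at time $t$} if $H(t,x)\ge0$ and no walk with $Y^i_t>x$ visits $x$ during $[t,t+1]$.

\smallskip
\noindent\textit{Step 1: a regular site blocks with probability bounded from below, uniformly in $t\ge s$.}
We first show that $\P(H(t,x)\ge0)\ge c$. For large $t$, the mean of $H(t,x)$ is $O(t^{1/20})$ and, by \eqref{cov}, its variance is $\sqrt{t/\pi}+O(t^{1/20})$. So the central limit theorem applies.

For $t$ in a compact subset of $(0,\infty)$, note that at least $C_0$ walks start in $(x-C,x]$, for a suitable $C$. With probability bounded from below, $\lceil C_0\rceil$ of them are to the right of $x$ at time $t$, and so is every walk started to the right of $x$. On this event $H(t,x)\ge0$.

Next, $\sum_j(1+|j|)\,|p_t(j)-p_t(j-1)|\le C$, because $p_t$ is symmetric and unimodal. By regularity, the mean number of walks at $x+y$ at time $t$ is therefore at most $C(1+y)$, for $y\ge1$. Hence
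\[
\Theta:=\sum_{i:\,Y^i_t>x}\exp\bigl(-(Y^i_t-x)\bigr)
\]
has bounded mean. By Markov's inequality, the event $\{H(t,x)\ge0,\ \Theta\le C\}$ has probability bounded from below for large $C$. Given the configuration at time $t$, the probability that none of these walks reaches $x$ within unit time is at least $\exp(-C\Theta)$. This proves the claim.

\smallskip
\noindent\textit{Step 2: a sequence of blocking sites.}
Let $d=\lceil L^{1/10}\rceil$. Outside an event of probability $\exp(-L^c)$, the following holds up to time $d+1$: each walk started in $[-L,L]$ stays within distance $d$ of its starting point, and no other walk visits $[0,L^{1/2}]$. On this event, whether $x\le L^{1/2}$ blocks at a time $t\le d$ is decided by the walks started within distance $d$ of $x$. The events defined in terms of those walks alone are independent for sites at least $3d$ apart.

Choose $d^2$ regular sites in $[3d,L^{1/2}]$ which are at least $3d$ apart, and split them into $d$ consecutive groups of size $d$, numbered from $0$. By Step 1, outside an event of probability $\exp(-L^c)$, each group $j$ contains a site $x_j$ that blocks at time $s+j$.

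\smallskip
\noindent\textit{Step 3: the front is held back.}
Put $x_{-1}=0$. We show that $R_{s+j}\le x_{j-1}$ implies $R_{s+j+1}\le x_j$, which proves the lemma. Let $\mathcal S$ be the set of particles whose walk is at or below $x_j$ at time $s+j$. No fictitious walk is beyond $x_j$, so $|\mathcal S|=x_j-H(s+j,x_j)\le x_j$.

A particle absorbed by time $s+j$ belongs to $\mathcal S$, since its walk stays below $x_{j-1}+2d$. Pushes are to the right and $x_j$ blocks, so no particle outside $\mathcal S$ reaches $x_j$ during $[s+j,s+j+1]$. Suppose that the front first exceeds $x_j$ at a time $t$ in this interval. If $R_{t-}=x_j$, the particles already absorbed and the trigger are $x_j+1$ elements of $\mathcal S$. If $R_{t-}<x_j$, then $U_{t-}(x_j)<0$ by \eqref{stop}. So more than $x_j$ particles are absorbed or lie at or below $x_j$, and they all belong to $\mathcal S$. Both cases contradict $|\mathcal S|\le x_j$.
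\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Every site is regular for $C_0=1+\|F\|_\infty$, and almost surely $R_s=0$ for some rational $s\in(0,1]$. Apply Lemmas \ref{lem:takeover} and \ref{lem:blocking} along the powers of two, with $b=1/80$, $b'=1/40$ and $B=1$. By the Borel--Cantelli lemma, almost surely $a_L\le L^{1/2}+1$ for all large $L$ in this sequence, and
\begin{equation}\label{Tas}
T(x)^{3/4}=\tfrac34\kappa x+O(x^{1-c}),
\end{equation}
with $c$ an absolute constant. It remains to invert this relation and to note that $4/(3\kappa)=\frac{2\sqrt2}{3}\pi^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
If $\gamma=0$, take $b'=1/40$. If $\gamma>0$, take $\theta$ and $n$ as in \eqref{choice}, and let $b'=\gamma(1+\theta/8)$. For small $\theta$ we then have $b'<1/3$ and
\[
L^{4b'}=o(t_*),\qquad t_*=o(L^{1+\gamma}),\qquad M=o(L).
\]
In both cases choose $b\in(\gamma,b')$ and $\beta\le(b-\gamma)/2$. After the reduction of Subsection \ref{sub:reduce}, Lemma \ref{lem:takeover} applies. It gives \eqref{shift} with $\xi_L=a_L/L$.

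In case (1), Assumption \ref{A1} shows that the probability that a given site is not regular tends to $0$ as $C_0\to\infty$, uniformly in the site and in $L$. By Markov's inequality, the hypothesis of Lemma \ref{lem:blocking} holds with probability as close to one as we wish. Also $\P(R_s>0)\to0$ as $s\to0$, uniformly in $L$, since $\E[\eta(x)]$ is bounded. Hence $\P(a_L\le L^{1/2}+1)\to1$.

In case (2), fix $\varepsilon\in(0,1)$. On the event $\{T(\varepsilon L)\le t_*/4\}$, Proposition \ref{prop:average} and the inequality $\psi(f,t)\ge2f_+$ give, w.o.p.,
\[
t_*\ge2\sum_{x\le\varepsilon L/2}F(x)_+-o(L^{1+\gamma}).
\]
After division by $L^{1+\gamma}$, the left-hand side tends to $0$. The right-hand side converges in law to $2\int_0^{\varepsilon/2}\cF_+$, which is almost surely positive. So the event has vanishing probability, and $\P(\xi_L\le2\varepsilon)\to1$. The last assertion of the theorem follows by inversion.
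\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Fix $B>0$ and a small $\theta$, and define $n$ by $t_*=8t$. Since $F$ is bounded, \eqref{hyp} holds, and $n^{1-\theta}=o(t^{1/4})$. By \eqref{Tas}, almost surely $T(y)=t+O(t^{1-c})$ for $|y-x|\le2B\sqrt t$, with $c$ an absolute constant. If $\theta$ is small compared with $c$, then \eqref{modulus} gives $H(T(y),y)=H(t,y)+o(t^{1/4})$ for these $y$. By Proposition \ref{prop:block} and \eqref{flat},
\[
T(x+z\sqrt t)-T(x)=2\sum_{x\le y<x+z\sqrt t}H(t,y)_++o(t^{3/4}),
\]
uniformly in $z\le B$, with probability tending to one.

Put $\Gamma_t(z)=t^{-1/4}H(t,\lfloor x+z\sqrt t\rfloor)$. Its mean tends to $0$ and, by \eqref{cov}, its covariance tends to that of $\Gamma$, uniformly on $[0,B]^2$. It is a sum of independent terms bounded by $t^{-1/4}$. By the Lindeberg theorem, its finite-dimensional distributions converge to those of $\Gamma$. The convergence of the covariances also gives
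\[
\E|\Gamma_t(z)-\Gamma_t(z')|^2\le C|z-z'|+o(1).
\]
So $\int_0^z(\Gamma_t)_+$ is approximated in $L^2$ by Riemann sums, uniformly for large $t$, and its finite-dimensional distributions converge to those of $\int_0^z\Gamma_+$. These processes are non-decreasing and the limit is continuous. The convergence is therefore uniform on $[0,B]$. \qed

\end{document}
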